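# A Short Analysis of Facility Location with Customer Incompatibilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider metric facility location in which the clients served by each facility must be independent in one common matroid. Friggstad and Wu gave two local search approximations for this problem: a factor of $1+\sqrt2+\epsilon$ for uniform opening costs, and a factor of $15+\epsilon$ for non-uniform opening costs when the matroid is a partition matroid. We give one short proof of both results. It also improves the second factor to $8+\epsilon$ and extends it to every matroid, which confirms their conjecture.

The proof models a delete or swap move as a toll on one facility. Supermodularity lets us impose all the tolls at once, and duality reduces their effect to an inequality about a single client. No exchange sequences are needed.

## 1 Introduction

In capacitated facility location, a facility may serve any set of clients of bounded size. Friggstad and Wu [FW26a] replaced the size bound by a matroid constraint, in order to model customers that cannot all share a facility.

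**Definition.** An instance of *Facility Location with Matroid-based Incompatibilities* (FL-MI) consists of clients $V_C$, facilities $V_F$, a metric $d$ on $V_C\cup V_F$, opening costs $f_i\ge0$, and a matroid $\mathcal M=(V_C,\mathcal I)$. An assignment of all clients to facilities is *feasible* if every facility receives an independent set. For $X\subseteq V_F$, let $A(X)$ be the least value of $\sum_j d(j,\sigma(j))$ over feasible assignments $\sigma:V_C\to X$, or $\infty$ if there is none. The task is to minimize
$$\operatorname{cost}(X)=A(X)+\sum_{i\in X}f_i .$$

We call $X$ feasible if $A(X)<\infty$, and we assume that $V_F$ is feasible. The input numbers are rational and $\mathcal M$ is given by an independence oracle. Weighted matroid intersection then computes $A(X)$ in polynomial time [Sch03, Ch. 41]. The opening costs are *uniform* if they are all equal.

### 1.1 Related Work

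**Capacitated Facility Location.** A uniform matroid gives facility location with uniform capacities. Chudak and Williamson [CW05] used supermodularity of the connection cost to analyze local search for this case. Aggarwal et al. [A+13] showed that add, delete and swap moves achieve a factor of 3, and that this is tight. For non-uniform capacities, local search gives a factor of 5 in general [BGG12] and $3+\epsilon$ with uniform opening costs [FW26b]. The bound $C+2C^*$ in Section 3 has a counterpart for uniform capacities in Li's reduction from hard to soft capacities [Li15, Theorem 1.2].

**Matroid Constraints.** The closest work is [FW26a], and to our knowledge it contains the only earlier proofs of the two guarantees. We take from it the algorithm, the dual formula for $A$, the uncrossing of dual solutions, and the two maps between a local and a global optimum. Our potential in Section 4 is a two-variable version of theirs. We prove everything that we use from that paper.

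**Other Tools.** The uncrossing argument is known in auction theory as the proof that substitute goods give a submodular coalition value [AM02]. Greedy matching with enlarged capacities has been studied for online transportation [C+16, AAP23]. Identity (2) below is the comonotone additivity of the Choquet integral [Sch86], and scaling the opening costs is a standard device [CG99].

### 1.2 Our Results and Techniques

The algorithm starts from $S=V_F$ and applies any of the following moves that lowers the cost.

- **add($i$)** opens a facility $i\notin S$.
- **delete($s$)** closes a facility $s\in S$.
- **swap($s,i$)** does both.

A feasible set that admits no such move is a *local minimum*. With uniform opening costs, swaps are omitted. We analyze exact local minima, and Appendix A gives the usual modification that ensures polynomial running time.

**Theorem 1** ([FW26a]). *For every $\epsilon>0$, FL-MI with uniform opening costs has a polynomial-time $(1+\sqrt2+\epsilon)$-approximation.*

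**Theorem 2.** *For every matroid and all opening costs, a local minimum costs at most 8 times the optimum. For every $\epsilon>0$, FL-MI has a polynomial-time $(8+\epsilon)$-approximation.*

Theorem 2 contains the $(15+\epsilon)$-approximation for partition matroids, and it proves the conjecture in Section 4.4 of [FW26a].

In both theorems, the difficulty is to bound the opening cost. The earlier proof builds feasible reassignments. It chooses an auxiliary assignment with a tie-breaking rule, proves an inequality for alternating walks, and follows a chain of circuit exchanges. For non-uniform costs it adds a matching bound for all subsets of facilities, reassigns each part of the partition separately, and applies an edge-colouring reduction.

We replace these steps by two observations. First, swapping $s$ for $o$ is at least as good, in connection cost, as keeping $s$ and charging each of its clients a toll of $d(s,o)$. Since $A$ is supermodular in the tolls, all test moves can be bounded together (Lemma 6).

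Second, the dual of the tolled problem has one maximum-weight independent set term for each facility. We split the weights in this term into two similarly ordered parts. We evaluate one part on a client set of the local minimum and the other on a client set of the optimum. The two sets never have to be combined, so the matroid drops out and an inequality between real numbers remains (Lemma 7). Each theorem follows by checking this inequality for explicit functions.

## 2 Preliminaries and Common Results

### 2.1 Notation

Fix a local minimum $S$ and any feasible set $O$. Write $C,F$ for the connection and opening costs of $S$, and $C^*,F^*$ for those of $O$. Fix optimal assignments to these sets, and let them send client $j$ to $s_j\in S$ and $o_j\in O$.

We write $t^+=\max\{t,0\}$, and $\vee,\wedge$ for coordinatewise maximum and minimum. Scalar functions and shifts act on vectors coordinatewise. Let $d_i$ be the vector $(d(j,i))_{j\in V_C}$.

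**Tolls.** For $b\in[0,\infty]^{V_F}$, let $A(b)$ be the minimum of $\sum_j\bigl(d(j,\sigma(j))+b_{\sigma(j)}\bigr)$ over feasible assignments $\sigma:V_C\to V_F$. This function is nondecreasing in $b$. We identify a set $X$ with the toll vector that is $0$ on $X$ and $\infty$ elsewhere, so the two meanings of $A$ agree.

**The greedy algorithm.** Let $r$ be the rank function of $\mathcal M$. For $z\in\mathbb R^{V_C}$, put
$$G(z)=\max_{I\in\mathcal I}\sum_{j\in I}z_j=G(z^+).$$
Given an ordering of $V_C$, the greedy basis contains $r(U)$ elements of each prefix $U$. It has maximum weight for every nonnegative weight vector that is nonincreasing along the ordering [Sch03, Ch. 40]. Ordering by decreasing $z_j$ gives two identities:
$$G(z-c)=\int_c^\infty r(\{j:z_j>t\})\,dt\qquad\text{for } c\in[0,\infty], \tag{1}$$
$$G(\alpha(z)+\beta(z))=G(\alpha(z))+G(\beta(z))\qquad\text{for nondecreasing }\alpha,\beta:\mathbb R\to\mathbb R_{\ge0}. \tag{2}$$
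For $c=\infty$, both sides of (1) are read as $0$.

### 2.2 Supermodularity of $A(\cdot)$ and Bounding Connection Costs

The add moves give the usual bound on the connection cost.

**Lemma 3.** $C\le C^*+F^*$.

We derive it from a dual formula and a supermodularity inequality. Both will also be used for the opening cost.

**Lemma 4.** *For every toll vector $b$, we have $A(b)=\sup_{p\in\mathbb R^{V_C}}L(p,b)$, where*
$$L(p,b)=\sum_{j}p_j-\sum_{i}G(p-d_i-b_i).$$

*Proof.* Discard the facilities with infinite toll. Edmonds' theorem states that the common independent sets of two matroids have as their convex hull the intersection of the two independent-set polytopes [Sch03, Ch. 41]. Apply it to a direct sum of copies of $\mathcal M$, one per facility, and the partition matroid that uses each client at most once.

It follows that $A(b)$ is the minimum of $\sum_{i,j}(d(j,i)+b_i)x_{ij}$, where each vector $(x_{ij})_j$ lies in the independent-set polytope of $\mathcal M$ and $\sum_i x_{ij}=1$ for every $j$. Relaxing these equations with multipliers $p_j$ gives $L(p,b)$. Linear programming duality proves the claim, including the infeasible case, where both sides are $\infty$. ∎

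**Lemma 5.** *Let $a,b$ be toll vectors with $A(a)<\infty$ and either $b\ge a$ or $b\le a$. Let $a^i$ be $a$ with its $i$th entry replaced by $b_i$. Then*
$$\sum_{i\in V_F}\bigl(A(a^i)-A(a)\bigr)\le A(b)-A(a).$$

*Proof.* We first show that all toll vectors $x,y$ satisfy
$$A(x)+A(y)\le A(x\vee y)+A(x\wedge y). \tag{3}$$
Take $p,q\in\mathbb R^{V_C}$ and a facility $i$. By symmetry, assume $x_i\ge y_i$. Put $P_t=\{j:p_j-d(j,i)>t\}$ and $Q_t=\{j:q_j-d(j,i)>t\}$. Then
$$\int_{x_i}^\infty r(P_t\cup Q_t)\,dt+\int_{y_i}^\infty r(P_t\cap Q_t)\,dt\le\int_{x_i}^\infty r(P_t)\,dt+\int_{y_i}^\infty r(Q_t)\,dt,$$
by submodularity of $r$ for $t\ge x_i$ and by monotonicity of $r$ for $y_i\le t<x_i$. Summing over $i$ and using (1) gives
$$L(p,x)+L(q,y)\le L(p\vee q,x\vee y)+L(p\wedge q,x\wedge y).$$
Now (3) follows from Lemma 4.

We may assume $A(b)<\infty$, so that $A$ is finite between $a$ and $b$. Number the facilities, and let $c^k$ be $a$ with its first $k$ entries replaced by those of $b$. The maximum and minimum of $c^{k-1}$ and $a^k$ are $c^k$ and $a$, in some order. Hence (3) gives $A(a^k)-A(a)\le A(c^k)-A(c^{k-1})$. Sum over $k$. ∎

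*Proof of Lemma 3.* For $o\in O\setminus S$, the move add($o$) gives $-f_o\le A(S\cup\{o\})-C$. By Lemma 5 with $a=S$ and $b=S\cup O$, the right-hand sides sum to at most $A(S\cup O)-C\le C^*-C$. ∎

### 2.3 Bounding $F$

A *test plan* consists of a set $P\subseteq S$, a map $\nu:P\to O$, and tolls $\ell_s$ such that each $s\in S$ is of one of three types:

- *deleted:* $s\notin P$ and $\ell_s=\infty$;
- *swapped:* $s\in P$, $\nu(s)\notin S$ and $\ell_s=d(s,\nu(s))$;
- *kept:* $s\in P$, $f_s=f_{\nu(s)}$ and $\ell_s=0$.

We extend $\ell$ by $\infty$ outside $S$.

**Lemma 6.** *Every test plan satisfies $F\le\sum_{s\in P}f_{\nu(s)}+A(\ell)-C$. If no facility is of the swapped type, this does not require swap moves.*

*Proof.* Apply Lemma 5 with $a=S$ and $b=\ell$. The quantities $D_s=A(a^s)-C$ for $s\in S$ then sum to at most $A(\ell)-C$.

If $s$ is deleted, the move delete($s$) gives $f_s\le D_s$. If $s$ is kept, then $f_s=f_{\nu(s)}$ and $D_s=0$.

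If $s$ is swapped, take an optimal assignment for $a^s$ and move all clients of $s$ to the unused facility $\nu(s)$. The result is feasible because the matroid is the same. The toll $\ell_s$ covers each client's extra distance, so $A((S\setminus\{s\})\cup\{\nu(s)\})\le A(a^s)$. The move swap($s,\nu(s)$) therefore gives $f_s\le f_{\nu(s)}+D_s$.

Summing over $s\in S$ proves the lemma. ∎

The next lemma is our main tool. It bounds $A(\ell)$ through a condition that does not mention the matroid.

**Lemma 7.** *Fix a test plan. For each $s\in S$, let $h_s:\mathbb R\to\mathbb R$ be nondecreasing and 1-Lipschitz, with $h_s(t)=t^+$ for $t\le\ell_s$. Put $g_s(t)=(h_s(t)-\ell_s)^+$. Suppose that numbers $\Delta_j$ satisfy, for every client $j$ and every real $t$,*
$$h_{s_j}\bigl(t-d(j,s_j)\bigr)\le\Delta_j+\sum_{u\in\nu^{-1}(o_j)}g_u\bigl(t-d(j,u)\bigr). \tag{4}$$
*Then $A(\ell)\le C+\sum_j\Delta_j$.*

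*Proof.* For $s\in S$ we have
$$(t-\ell_s)^+=\bigl(t^+-h_s(t)\bigr)+g_s(t).$$
Indeed, both summands vanish for $t\le\ell_s$, and $h_s(t)\ge\ell_s$ for $t>\ell_s$. Both summands are nondecreasing, the first because $h_s$ is 1-Lipschitz. Hence both are nonnegative.

Fix $p$, let $z=p-d_s$, and apply (2). Evaluate the first summand on the independent set $\{j:s_j=s\}$. Evaluate the second on the independent set $\{j:o_j=\nu(s)\}$, taken to be empty if $s\notin P$. This gives
$$G(p-d_s-\ell_s)\ge\sum_{j:\,s_j=s}\bigl(z_j-h_s(z_j)\bigr)+\sum_{j:\,o_j=\nu(s)}g_s(z_j).$$
Sum over $s\in S$ and collect the terms of each client $j$. By (4) with $t=p_j$, they add up to at least $p_j-d(j,s_j)-\Delta_j$. Thus $L(p,\ell)\le C+\sum_j\Delta_j$ for every $p$, and Lemma 4 completes the proof. ∎

## 3 FL-MI With Uniform Opening Costs

Here $S$ need only be a local minimum for add and delete moves.

**Lemma 8.** *If the opening costs are uniform, then $F\le F^*+2C^*$.*

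*Proof.* This is immediate if $|S|\le|O|$. Otherwise, let $\mu:O\to S$ be an injection minimizing $\sum_o d(o,\mu(o))$. Duality for minimum-cost bipartite matching [Sch03, Ch. 17] provides prices $y_s\ge0$, equal to zero outside $\mu(O)$, such that
$$d(o,\mu(o))+y_{\mu(o)}\le d(o,s)+y_s\qquad(o\in O,\ s\in S).$$

Keep the facilities in $P=\mu(O)$, with $\nu=\mu^{-1}$, and delete the others. The functions $h_s(t)=(t-y_s)^+$ are admissible in Lemma 7, because $\ell_s=0$ on $P$ and $y_s=0$ outside $P$. Also, $g_u=h_u$ for $u\in P$.

For a client $j$, write $s=s_j$, $o=o_j$ and $u=\mu(o)$. Then
$$d(j,u)+y_u\le d(j,o)+d(o,u)+y_u\le d(j,o)+d(o,s)+y_s\le 2d(j,o)+d(j,s)+y_s .$$
So (4) holds with $\Delta_j=2d(j,o_j)$, and $A(\ell)\le C+2C^*$. Lemma 6 now gives $F\le F^*+2C^*$. ∎

*Proof of Theorem 1.* Run the algorithm with all opening costs multiplied by $\lambda>0$, and let $O$ be optimal for the original instance. In terms of the original costs, Lemmas 3 and 8 give $C\le C^*+\lambda F^*$ and $\lambda F\le\lambda F^*+2C^*$. Therefore
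$$C+F\le(1+2/\lambda)\,C^*+(1+\lambda)\,F^*.$$
Both coefficients equal $1+\sqrt2$ at $\lambda=\sqrt2$. Take a rational $\lambda$ close to $\sqrt2$ and use the stopping rule of Appendix A. ∎

## 4 FL-MI With Non-uniform Opening Costs

We now allow swap moves. The matroid is still arbitrary.

### 4.1 Bounded-congestion mapping

Keep every $q\in S\cap O$, with $\nu(q)=q$. Next, scan the pairs $(s,o)\in(S\setminus O)\times(O\setminus S)$ in order of nondecreasing distance. Set $\nu(s)=o$ whenever $\nu(s)$ is still undefined and $o$ has fewer than five preimages. The facilities mapped during the scan are swapped, and those left unmapped are deleted.

This test plan has $\ell_u=d(u,\nu(u))$ for all $u\in P$, and $\sum_{u\in P}f_{\nu(u)}\le5F^*$. It also has the following property.

> $(\ast)$ If $v\in S$, $o\in O\setminus S$ and $d(v,o)<\ell_v$, then $o$ has five preimages $u$, each with $\ell_u\le d(v,o)$.

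To see this, note that $v\notin O$ because $\ell_v>0$. The pair $(v,o)$ was therefore scanned, and $v$ was still unmapped just afterwards. So five earlier pairs had already filled $o$.

For $x\in S\cup O$ and $t\in\mathbb R$, define
$$h_x(t)=\max_{v\in S}\bigl(\min\{t,2\ell_v\}-2d(x,v)\bigr)^+ .$$
This function is nondecreasing and 1-Lipschitz in $t$, it is 2-Lipschitz in $x$, and it lies between $0$ and $t^+$. For $s\in S$, the choice $v=s$ gives $h_s(t)\ge\min\{t,2\ell_s\}$. Hence $h_s(t)=t^+$ for $t\le\ell_s$, and the functions $h_s$ are admissible in Lemma 7.

**Lemma 9.** *For every $o\in O$ and every real $t$, we have $h_o(t)\le\sum_{u\in\nu^{-1}(o)}g_u(t-\ell_u)$.*

*Proof.* If $o\in S$, its only preimage is $o$ itself. Since $\ell_o=0$, equality holds.

Now let $o\notin S$. We may assume that $H=h_o(t)$ is positive, say
$$H=\min\{t,2\ell_v\}-2d(o,v).$$
Then $d(o,v)<\ell_v$. By $(\ast)$, $o$ has five preimages $u$, each with $\ell_u\le d(o,v)$ and hence $t\ge H+2\ell_u$. For each of them we have two bounds:
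$$g_u(t-\ell_u)\ge\min\{t-\ell_u,2\ell_u\}-\ell_u\ge\min\{H,\ell_u\},$$
$$g_u(t-\ell_u)\ge\bigl(h_o(t)-\ell_u-2d(u,o)\bigr)-\ell_u=H-4\ell_u .$$
The second uses the two Lipschitz properties. If $\ell_u\ge H/5$, the first bound is at least $H/5$. Otherwise the second is. The five terms therefore sum to at least $H$. ∎

### 4.2 The opening-cost bound

**Lemma 10.** $F\le5F^*+3C^*+2C$.

*Proof.* Fix a client $j$ and a real $t$, and write $s=s_j$ and $o=o_j$. By monotonicity, the Lipschitz properties and the triangle inequality,
$$h_s\bigl(t-d(j,s)\bigr)\le h_o(t)+2d(s,o)\le h_o\bigl(t-d(j,o)\bigr)+3d(j,o)+2d(j,s).$$
Every $u\in\nu^{-1}(o)$ has $d(j,u)\le d(j,o)+\ell_u$. Since $g_u$ is nondecreasing, Lemma 9 gives
$$h_o\bigl(t-d(j,o)\bigr)\le\sum_{u\in\nu^{-1}(o)}g_u\bigl(t-d(j,u)\bigr).$$
Thus (4) holds with $\Delta_j=3d(j,o_j)+2d(j,s_j)$. Lemmas 6 and 7 give the claim. ∎

*Proof of Theorem 2.* Let $O$ be optimal. By Lemmas 10 and 3,
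$$C+F\le5F^*+3C^*+3C\le8F^*+6C^*\le8\operatorname{cost}(O).$$
Appendix A turns this into a polynomial-time $(8+\epsilon)$-approximation. ∎

## A Polynomial Running Time

Let $m=|V_F|$ and fix a small $\delta>0$. The search runs on opening costs multiplied by a rational $\lambda\in[1,2]$, with $\lambda=1$ for Theorem 2. Accept a move only if the new scaled cost is less than $1-\delta/m$ times the current one.

Let $N$ be a common denominator of the distances and the scaled opening costs, and let $K_0$ be the initial scaled cost. Every positive cost is at least $1/N$, so there are $O\bigl((m/\delta)\log(2+NK_0)\bigr)$ iterations. Each iteration evaluates $A$ on $O(m^2)$ sets.

Let $K=C+\lambda F\le2(C+F)$ be the final scaled cost. Each local optimality inequality now holds up to an additive $\delta K/m$. Only Lemmas 3 and 6 use these inequalities, and each uses at most $m$ of them. Their bounds therefore weaken by at most $\delta K$.

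The resulting bound on $C+F$ weakens by at most $(1+1/\lambda)\delta K$ in Theorem 1 and by at most $4\delta K$ in Theorem 2. In both cases the loss is at most $4\delta(C+F)$. The approximation ratios grow by a factor of at most $1/(1-4\delta)$, and a small enough $\delta$ gives the stated guarantees.
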